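\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Positivity and asymptotics of recurrence coefficients on a bi-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recurrence coefficients of the generalized Charlier and Meixner polynomials on $\N\cup(\N+1-\beta)$ solve discrete Painlev\'e equations. We classify the positive solutions of these equations with $a_0=0$ and find the asymptotic behavior on the bi-lattice, including the amplitude and phase of the oscillations. This proves a uniqueness conjecture of Smet and Van Assche, disproves their asymptotic conjecture for the Charlier bi-lattice, and proves a sharper form of their conjectured bounds for the Meixner bi-lattice. The asymptotic formulas hold for a general class of weights on any finite union of shifted lattices.
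\end{abstract}

\begin{description}
\item[2020 Mathematics Subject Classification] 33C47, 42C05, 34M55, 34M50.
\item[Keywords] Discrete orthogonal polynomials, discrete Painlev\'e equations, Riemann--Hilbert problems, Schur algorithm.
\end{description}

\section{Introduction}
Monic orthogonal polynomials for a positive measure on the real line are generated by a recurrence relation
\[ xP_n(x)=P_{n+1}(x)+b_nP_n(x)+a_n^2P_{n-1}(x), \]
with $a_0^2=0$ and $a_n^2>0$ for $n\ge1$. The Charlier weight $a^k/k!$ on $\N=\{0,1,2,\ldots\}$ has $a_n^2=na$ and $b_n=n+a$. With more gamma functions in the weight, the coefficients are usually no longer elementary. Smet and Van Assche \cite{SVA} studied the generalized Charlier and generalized Meixner weights
\begin{equation}\label{weights}
w(x)=\frac{\Gamma(\beta)a^x}{\Gamma(\beta+x)\Gamma(x+1)},\qquad
w(x)=\frac{\Gamma(\beta)\Gamma(\gamma+x)a^x}{\Gamma(\gamma)\Gamma(\beta+x)\Gamma(x+1)},
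\end{equation}
where $a>0$, $0<\beta<2$ and $\gamma>\max(0,\beta-1)$, and the measures
\begin{equation}\label{mut}
\sum_{k=0}^\infty w(k)\delta_k+t\sum_{k=0}^\infty w(k+1-\beta)\delta_{k+1-\beta},\qquad 0\le t\le\infty .
\end{equation}
Here $t=\infty$ stands for the second sum alone. For the first weight they proved \cite[Theorems 2.1--2.3]{SVA} that
\begin{equation}\label{dP}
\begin{aligned}
b_n+b_{n-1}-n+\beta&=an/a_n^2, && n\ge1,\\
(a_{n+1}^2-a)(a_n^2-a)&=a(b_n-n)(b_n-n+\beta-1), && n\ge0,
\end{aligned}
\end{equation}
with $a_0^2=0$ and with $b_0$ equal to the ratio of modified Bessel functions
\begin{equation}\label{b0t}
b_0(t)=\sqrt a\,\frac{I_\beta(2\sqrt a)+tI_{-\beta}(2\sqrt a)}{I_{\beta-1}(2\sqrt a)+tI_{1-\beta}(2\sqrt a)} .
\end{equation}
They found a similar system for the second weight. They conjectured that the single lattices give the only positive solutions of \eqref{dP} with $b_n=n+\OO(1)$, and that on the bi-lattice
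\begin{equation}\label{conj}
a_n^2=n\sqrt a/2+\OO(1),\qquad b_n=n/2+\OO(1).
\end{equation}
For the generalized Meixner weight on the bi-lattice they conjectured that $a_n^2/n^{3/2}$ and $b_n/n$ are bounded and oscillate.

The dependence on $a$ has since been related to Painlev\'e differential equations \cite{Clarkson,FVA}. The limits conjectured in \cite{SVA} for a single lattice were obtained by Dominici \cite{Dom}, and finer results for $\beta=1$ are in \cite{Houn}. For $\beta=1$ the system \eqref{dP} reduces to discrete Painlev\'e II, for which uniqueness was proved by Duits and Holcomb \cite{DH} and by Van Assche \cite{VA}. As far as we know, the questions about the bi-lattice have remained open. The general asymptotic theory of discrete orthogonal polynomials \cite{BKMM,BL} does not apply to them, because it requires nodes that are locally equally spaced and masses that vary slowly.

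In Section 2 we treat a general weight on a union of $m$ shifted lattices. Theorem \ref{main} shows that the recurrence coefficients contain $m-1$ oscillating terms, and gives their amplitudes and phases through the Verblunsky coefficients of an $m$-point measure on the unit circle. In Section 3.1 we prove the converse of the theorems of Smet and Van Assche: Theorem \ref{posC} lists all positive solutions of \eqref{dP}, for every real $\beta$. In Section 3.2 we find that on the bi-lattice
\[ a_n^2=r^2+(-1)^n\sqrt{2\nu}\,r^{3/2}\sin\bigl(8r+\nu\log(32r)+\chi\bigr)+\OO(r),\qquad r^2=\frac{n\sqrt a}{2}, \]
with explicit constants $\nu$ and $\chi$ (Theorem \ref{asC}). As a consequence the uniqueness conjecture is true, whereas \eqref{conj} is false unless $t=1$ and $\beta\in\{1/2,3/2\}$. Section 4 contains the corresponding results for the generalized Meixner weight.

For orthogonal polynomials, these results measure the effect of an uneven spacing of the nodes. For discrete Painlev\'e equations, they are connection formulas between the initial value and the behavior at infinity.

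\section{A weight on several lattices}
\subsection{The lattices and the Schur algorithm}
Let $m\ge2$, let $s_1,\ldots,s_m$ be real and distinct modulo $1$, and let $t_1,\ldots,t_m>0$ have sum $1$. Put $\LL=\bigcup_j(\N+s_j)$ and $s=\sum_js_j$. Let $w$ be analytic for large $z$ in a sector around the positive axis, real on that axis, and suppose that in this sector
\begin{equation}\label{hyp}
w(z)=Ca^z(z/e)^{-\kappa z}z^p\bigl(1+\OO(1/z)\bigr),\qquad 0\le\kappa<2m .
\end{equation}
Here $C,a>0$, $p$ is real, and $a<1$ if $\kappa=0$. We consider a measure $\sum_{x\in\LL}\mu_x\delta_x$ with all $\mu_x>0$ and with
\begin{equation}\label{masses}
\mu_x=t_jw(x)\quad\text{for all sufficiently large }x\in\N+s_j .
\end{equation}

With $q=e^{2\pi iz}$ we define
\[ f=\sum_{j=1}^m\frac{t_jqe^{-2\pi is_j}}{1-qe^{-2\pi is_j}},\qquad \Delta=\prod_{j=1}^m(1-qe^{-2\pi is_j}). \]
As a function of $q$, $1+2f$ has degree $m$, has positive real part in the unit disk, and is imaginary on the circle. Hence $f/(1+f)=qF_1(q)$, where $F_1$ is a Blaschke product of degree $m-1$. The Schur algorithm
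\[ \alpha_j=F_j(0),\qquad qF_{j+1}=\frac{F_j-\alpha_j}{1-\bar\alpha_jF_j} \]
lowers the degree by one at each step. Thus $|\alpha_j|<1$ for $j<m$, and $F_m\equiv\alpha_m$ with $|\alpha_m|=1$. By Geronimus' theorem \cite{Simon}, the $\alpha_j$ are the Verblunsky coefficients of $\sum_jt_j\delta_{\exp(2\pi is_j)}$, numbered from $1$. In particular $\alpha_1=\sum_jt_je^{-2\pi is_j}$. We put $\rho_0=1$ and
\[ \rho_j=\prod_{k=1}^j(1-|\alpha_k|^2),\qquad \nu_j=-\frac1{2\pi}\log(1-|\alpha_j|^2),\qquad 1\le j<m . \]

We will use the algorithm in matrix form. Write $\sigma_3=\operatorname{diag}(1,-1)$,
\[ U(y)=\mat1y01,\quad L(y)=\mat10y1,\quad J=\mat01{-1}0,\quad\sigma_1=\mat0110, \]
and $C^*(z)=\sigma_3\overline{C(\bar z)}\sigma_3$. Define $C_0=U(-f)$, $C_1=C_0L(-1)$ and
\begin{align*}
C_{2j}&=C_{2j-1}U(\rho_{j-1}\alpha_jq^j), && 1\le j\le m,\\
C_{2j+1}&=C_{2j}L(\bar\alpha_jq^{-j}/\rho_j), && 1\le j<m .
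\end{align*}

\begin{lemma}\label{schur}
For $1\le k\le2m$ and $q\to0$,
\begin{equation}\label{orders}
C_k=\mat{1+\OO(q)}{\OO(q^{\lfloor k/2\rfloor+1})}{\OO(q^{-\lfloor(k-1)/2\rfloor})}{1+\OO(q)},
\end{equation}
and the second row consists of Laurent polynomials in $q$. The matrix $C_{2m}$ is lower triangular with diagonal $(1/\Delta,\Delta)$. The matrices $J_k=(C_k^*)^{-1}C_k$ satisfy
\[ J_0=U(1),\quad J_{2j-1}=\mat0{\rho_{j-1}}{-1/\rho_{j-1}}0,\quad
J_{2m}=-\mat{\bar\alpha_mq^{-m}}0{1/\rho_{m-1}}{\alpha_mq^m}, \]
and $-\alpha_m=(-1)^me^{-2\pi is}$.
\end{lemma}

\begin{proof}
By induction, the first rows of $C_{2j-1}$ and $C_{2j}$ are
\[ X_j\,(1,\,-\rho_{j-1}q^jF_j),\qquad X_j\,(1,\,-\rho_{j-1}q^j(F_j-\alpha_j)), \]
where $X_1=1+f$ and $X_{j+1}=X_j(1-\bar\alpha_jF_j)/(1-|\alpha_j|^2)$. Note that $X_j(0)=1$. Also by induction, $(C_k)_{21}$ is a polynomial in $1/q$ of degree at most $\lfloor(k-1)/2\rfloor$, and $(C_k)_{22}$ is a polynomial in $q$ of degree at most $\lfloor k/2\rfloor$ with constant term $1$. This gives \eqref{orders} and $(C_{2m})_{12}=0$. The entries of $U(f)C_{2m}$ are Laurent polynomials, so $(C_{2m})_{22}$ vanishes at the $m$ poles of $f$ and equals $\Delta$. The other diagonal entry follows from $\det C_{2m}=1$.

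Since $\overline{f(\bar z)}=-1-f(z)$, we have $J_0=U(1)$ and $J_1=L(-1)U(1)L(-1)=J$. Put $y=\alpha_jq^j$ and $\tilde y=\bar\alpha_jq^{-j}$. If $J_{2j-1}$ has the stated form, then
\[ J_{2j}=U(\rho_{j-1}\tilde y)J_{2j-1}U(\rho_{j-1}y)=\mat{-\tilde y}{\rho_{j-1}(1-|\alpha_j|^2)}{-1/\rho_{j-1}}{-y}, \]
and for $j<m$ the product $J_{2j+1}=L(y/\rho_j)J_{2j}L(\tilde y/\rho_j)$ again has the stated form. Finally, $(J_{2m})_{22}=\Delta(z)/\overline{\Delta(\bar z)}=(-q)^me^{-2\pi is}$.
\end{proof}

\subsection{The phase function}
Put
\[ \lambda=2m-\kappa,\quad d=\frac{p+m-2s}{\lambda},\quad x_*=\frac{n+s}m-\frac12,\quad \hat n=m(x_*+d). \]
For large $n$ we define $r>0$, $0<\eta<1$ and $c$ by
\begin{equation}\label{param}
r^\kappa\eta^\lambda=a,\qquad r\Bigl(\frac m\eta+(\kappa-m)\eta\Bigr)=\hat n,\qquad c=x_*+\frac{\lambda r\eta}{m}.
\end{equation}
If $\kappa=0$ then $\eta=a^{1/(2m)}$, and if $\kappa>0$ we take the solution with $\eta\to0$. In both cases $\eta$ has a limit in $[0,1)$ and $r\asymp n^{\lambda/(2m)}$. The function
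\[ g(\theta)=m\theta-\lambda\arg(1+\eta e^{i\theta}),\qquad g'(\theta)=\frac\kappa2+\frac\lambda2\,\frac{1-\eta^2}{1+2\eta\cos\theta+\eta^2}, \]
increases from $0$ to $m\pi$ on $[0,\pi]$. Define $\theta_j$ and $\Lambda_j$ by
\begin{equation}\label{theta}
g(\theta_j)=j\pi\quad(0\le j\le m),\qquad \Lambda_j=\frac{g'(\theta_j)}{\sin\theta_j}\quad(1\le j<m).
\end{equation}
The $\theta_j$ have distinct limits as $n\to\infty$.

We use the variables $z$, $u$ and $\zeta$ interchangeably, where
\[ z=c+ru,\qquad u=\zeta+1/\zeta,\qquad |\zeta|>1, \]
and we put $u_j=2\cos\theta_j$ and $x_j=c+ru_j$. The interval $[x_m,x_0]$ is called the band. By \eqref{param},
\begin{equation}\label{factor}
z+d=\frac r\eta(1+\eta\zeta)(1+\eta/\zeta),\qquad z-x_*=r\Bigl(u+\frac{\lambda\eta}m\Bigr).
\end{equation}
On $\mathbb C\setminus(-\infty,x_0]$ let
\[ \varphi(z)=m(z-x_*)\log\zeta-\frac\lambda2(z+d)\log\frac{1+\eta\zeta}{1+\eta/\zeta}-\frac{\kappa r}2\Bigl(\zeta-\frac1\zeta\Bigr), \]
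with logarithms that are real for $z>x_0$. Differentiation and \eqref{factor} give
\begin{equation}\label{phiprime}
\varphi'(z)=m\log\zeta-\frac\lambda2\log\frac{1+\eta\zeta}{1+\eta/\zeta},\qquad
\zeta\frac{d\varphi'}{d\zeta}=\frac\kappa2+\frac\lambda2\,\frac{1-\eta^2}{1+\eta u+\eta^2}.
\end{equation}
The last expression is positive for real $z>-d$. Hence $\varphi$ is positive and convex on $(x_0,\infty)$. Likewise
\[ \tilde\varphi(z)=\pm i\pi m(z-x_*)-\varphi(z),\qquad\pm\im z>0, \]
is analytic across $(-d,x_m)$ and is positive and convex there. These two functions vanish to order exactly $3/2$ at $x_0$ and $x_m$ respectively.

On the band, at $u=2\cos\theta$, the boundary values of $\varphi$ are $\varphi_\pm=\pm i\Theta$, where
\[ \Theta(x)=m\theta(x-x_*)-\lambda(x+d)\arg(1+\eta e^{i\theta})-\kappa r\sin\theta,\qquad\Theta'(x)=g(\theta). \]
For $1\le j<m$ the function $2\pi jx-2\Theta(x)$ therefore has a critical point at $x_j$. Its second derivative with respect to $u$ is $r\Lambda_j$ there, and its value is
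\begin{equation}\label{Phi}
\Phi_j=2\hat n\theta_j+2\kappa r\sin\theta_j-2\pi jd .
\end{equation}
We introduce local variables $\xi_j$ near $u_j$ by $\frac23\xi_0^{3/2}=\varphi$, $\frac23\xi_m^{3/2}=\tilde\varphi$ and
\[ 2\pi jz-2\Theta(z)=\Phi_j+\tfrac12\xi_j^2,\qquad \frac{d\xi_j}{du}(u_j)=\sqrt{r\Lambda_j},\qquad 1\le j<m . \]
After division by $r^{2/3}$ (for $j=0,m$) or $r^{1/2}$, these are conformal maps of $u$ that are real on the real axis. They depend on $n$ only through $\eta$, and they converge as $n\to\infty$.

Fix a small $\varepsilon>0$. Let $Q$ be a rectangle with horizontal sides $\im u=\pm2\varepsilon$, whose vertical sides meet the real $z$-axis within distance $1$ of $c\pm(2+2\varepsilon)r$ and at distance at least $1/(2m)$ from $\LL$. For small $\varepsilon$ and large $n$ it lies in the sector of \eqref{hyp}. Choose integers $n_j=n/m+\OO(1)$ with sum $n$, and let
\[ \Pi(z)=\prod_{j=1}^m\prod_{k=0}^{n_j-1}(z-s_j-k)=\prod_{j=1}^m\frac{\Gamma(z+1-s_j)}{\Gamma(z+1-s_j-n_j)} . \]
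The point $x_*$ corresponds to $u=-\lambda\eta/m\in(-2,2)$. So $\Pi$ vanishes at all points of $\LL$ to the left of $Q$ and at none to the right. From now on $\delta$ denotes positive constants independent of $n$.

\begin{lemma}\label{stirling}
There are a constant $K=K_n>0$ and a function $h$, analytic off the band, real on the rest of the real axis and with $h(\infty)=0$, such that on the upper half of $\partial Q$
\begin{equation}\label{match}
K^{-1}w^{1/2}\Pi e^{h+\varphi}=\bigl(1+\OO(1/r)\bigr)\times\begin{cases}\Delta&\text{on the left side},\\ 1&\text{on the top and right sides}.\end{cases}
\end{equation}
For $x\in\LL$ to the right and to the left of $Q$ put, respectively,
\[ \tau_x=-\frac{\mu_x\Pi(x)^2e^{2h(x)}}{2\pi iK^2},\qquad \tau_x=-\frac{2\pi iK^2}{\mu_x\Pi'(x)^2e^{2h(x)}}. \]
Then $\tau_x=\OO(e^{-\delta|x-c|})$, uniformly in $x$ and $n$.
\end{lemma}

\begin{proof}
Define $h$ by $h(\infty)=0$ and
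\[ h'(z)=m\log\Bigl(1+\frac{\lambda\eta}{m\zeta}+\frac1{\zeta^2}\Bigr)-\lambda\log\Bigl(1+\frac\eta\zeta\Bigr). \]
The right side is analytic for $|\zeta|>1$ and is $\OO(\zeta^{-2})$, so $h$ is single valued. By Stirling's formula and the choice of $d$,
\[ w(z)\prod_j\Gamma(z+1-s_j)^2=\text{const}\cdot a^z\Bigl(\frac{z+d}e\Bigr)^{\lambda(z+d)}\bigl(1+\OO(1/z)\bigr). \]
By the choice of $x_*$, with $v=z-x_*$ and $0\le\arg v\le\pi/2$,
\[ \prod_j\Gamma(z+1-s_j-n_j)=(2\pi)^{m/2}(v/e)^{mv}\bigl(1+\OO(1/v)\bigr). \]
The reflection formula shows that the same holds for $\pi/2\le\arg v\le\pi$ if the left side is multiplied by $\Delta$. By \eqref{param}, \eqref{factor} and \eqref{phiprime}, the function
\[ z\log a+\lambda(z+d)\log\frac{z+d}e-2mv\log\frac ve+2h+2\varphi \]
has derivative zero, and it is real for $z>x_0$. This proves \eqref{match}, since $\Delta=1+\OO(e^{-\delta r})$ on the top side.

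The same formulas hold on the real axis outside $Q$, for $x$ larger than a fixed constant. They give $\tau_x=\OO(e^{-2\varphi(x)})$ on the right and $\tau_x=\OO(e^{-2\tilde\varphi(x)})$ on the left, where we use that $\Delta$ is periodic with simple zeros. By convexity both exponents are at most $-\delta|x-c|$. For each of the finitely many remaining points $x$, compare with a fixed point $x'\in\LL$ already covered. We have $|\Pi'(x')/\Pi'(x)|\le n^{\OO(1)}$ and $h(x)-h(x')=\OO(1)$. Hence $|\tau_x|\le n^{\OO(1)}|\tau_{x'}|$, which suffices because $c\asymp n$.
\end{proof}

\subsection{Two model problems}
We recall two standard matrix functions. Each has determinant $1$, is analytic off the listed rays and is bounded near $0$. A jump $V$ means $M_+=M_-V$, with the $+$ side on the left. The real axis is always oriented from left to right.

The Airy model \cite{Deift,DKMVZ} has jumps $U(e^{-\frac43\xi^{3/2}})$ on $(0,\infty)$, $J$ on $(-\infty,0)$, and $L(e^{\frac43\xi^{3/2}})$ on the rays $\arg\xi=\pm2\pi/3$, oriented towards $0$. At infinity
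\begin{equation}\label{airy}
M(\xi)=M^\infty(\xi)\bigl(I+\OO(\xi^{-3/2})\bigr),\qquad M^\infty(\xi)=\frac{\xi^{-\sigma_3/4}}{\sqrt2}\mat1ii1 .
\end{equation}

The parabolic cylinder model of Its \cite{Its} and Deift and Zhou \cite{DZ} depends on a number $0<|\alpha|<1$. Put $\rho=1-|\alpha|^2=e^{-2\pi\nu}$. On the outward rays $\arg\xi=\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4$ the jumps are, in this order,
\[ U(\alpha e^{i\xi^2/2}),\quad L(\bar\alpha e^{-i\xi^2/2}/\rho),\quad U(-\alpha e^{i\xi^2/2}/\rho),\quad L(-\bar\alpha e^{-i\xi^2/2}), \]
and on $(-\infty,0)$ the jump is $\rho^{-\sigma_3}$. At infinity, uniformly in $\arg\alpha$,
\begin{equation}\label{pc}
M(\xi)=\Bigl(I+\frac1\xi\mat0A{\bar A}0+\OO(\xi^{-2})\Bigr)M^\infty(\xi),\qquad M^\infty(\xi)=\xi^{-i\nu\sigma_3},
\end{equation}
where
\[ A=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2+i\pi/4}}{\bar\alpha\,\Gamma(i\nu)}=\sqrt\nu\,e^{i(\arg\alpha+\pi/4-\arg\Gamma(i\nu))}. \]
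Since normalizations vary, we record the solution. For $|\arg\xi|<\pi/4$ it is
\[ M=e^{\pi\nu/4}\mat{D_{-i\nu}(e^{-i\pi/4}\xi)}{Ae^{i\pi/4}D_{i\nu-1}(e^{i\pi/4}\xi)}{\bar Ae^{-i\pi/4}D_{-i\nu-1}(e^{-i\pi/4}\xi)}{D_{i\nu}(e^{i\pi/4}\xi)}e^{-i\xi^2\sigma_3/4}, \]
and in the other sectors it is defined by the jumps. One checks \eqref{pc} using $D_b(y)=y^be^{-y^2/4}(1+\OO(y^{-2}))$ for $|\arg y|\le\pi/2$, and \cite[Chapter 12]{NIST}
\[ D_b(y)=e^{\pm i\pi b}D_b(-y)+\frac{\sqrt{2\pi}}{\Gamma(-b)}e^{\pm i\pi(b+1)/2}D_{-b-1}(\mp iy). \]
For $\alpha=0$ we take $M=M^\infty=I$ and $A=0$.

\subsection{The recurrence coefficients}
\begin{theorem}\label{main}
Let a measure with positive masses on $\LL$ satisfy \eqref{hyp} and \eqref{masses}, and let $r,c,\theta_j,\Lambda_j$ be given by \eqref{param} and \eqref{theta}. Then, as $n\to\infty$,
\begin{align}
a_n^2&=r^2+2r^{3/2}\sum_{j=1}^{m-1}\sqrt{\frac{\nu_j}{\Lambda_j}}\,\sin\omega_j+\OO(r),\label{an}\\
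b_n&=c+2r^{1/2}\sum_{j=1}^{m-1}\sqrt{\frac{\nu_j}{\Lambda_j}}\,\sin(\omega_j+\theta_j)+\OO(1),\label{bn}
\end{align}
where terms with $\alpha_j=0$ are omitted and
\begin{align*}
\omega_j={}&2\hat n\theta_j+2\kappa r\sin\theta_j-2\pi jd+\nu_j\log(16r\Lambda_j\sin^4\theta_j)\\
&+\arg\alpha_j+\frac\pi4-\arg\Gamma(i\nu_j)+2\sum_{\substack{1\le k<m\\k\ne j}}\nu_k\log\left|\frac{\sin\frac12(\theta_j+\theta_k)}{\sin\frac12(\theta_j-\theta_k)}\right| .
\end{align*}
\end{theorem}

\begin{proof}
We use the steepest descent method of \cite{DZ,DKMVZ}. The discrete form of the matrix of Fokas, Its and Kitaev \cite{FIK}, and the device of moving poles from one column to the other, are as in \cite{BKMM}. The additional ingredient is the chain of factorizations in Lemma \ref{schur}.

Let $Q_n(z)=\sum_xP_n(x)\mu_x/(z-x)$ and
\[ Y(z)=\mat{P_n(z)}{-Q_n(z)/(2\pi i)}{-2\pi iP_{n-1}(z)/\|P_{n-1}\|^2}{Q_{n-1}(z)/\|P_{n-1}\|^2}. \]
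Then $Y^*=Y$, and $Yz^{-n\sigma_3}=I+\OO(1/z)$ as $z\to\infty$ at a positive distance from $\LL$. At $x\in\LL$ the residue of the second column is $-\mu_x/(2\pi i)$ times the first column. The $Q_n$ satisfy the three-term recurrence relation, so as $z\to\infty$
\begin{equation}\label{ratios}
\frac{Y_{12}}{Y_{22}}=-\frac{\|P_n\|^2}{2\pi i\,(z-b_n+\OO(1/z))},\qquad
\frac{Y_{12}Y_{21}}{Y_{22}Y_{11}}\sim\frac{a_n^2}{z^2}.
\end{equation}

\medskip\noindent\emph{Step 1: the regions.}
In the upper half of $Q$ draw arcs $\Sigma_1,\ldots,\Sigma_{2m}$ from the band to the top side. The arc $\Sigma_1$ is $\arg\xi_0=2\pi/3$, and $\Sigma_{2m}$ is $\arg\xi_m=-2\pi/3$. For $1\le j<m$, the arcs $\Sigma_{2j}$ and $\Sigma_{2j+1}$ are $\arg\xi_j=\pi/4$ and $\arg\xi_j=3\pi/4$. For small $\varepsilon$ they cut the upper half of $Q$ into regions $\Omega_0,\ldots,\Omega_{2m}$, numbered from right to left. The region $\Omega_{2j-1}$ rests on $(x_j,x_{j-1})$. We call the sets $|u-u_j|<\varepsilon$, $0\le j\le m$, the disks.

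Put $e_j=q^je^{-2\varphi}$ for $0\le j\le m$. We claim that for small $\varepsilon$, on the part of $\partial\Omega_k$ outside the disks and the band,
\begin{equation}\label{signs}
|e_j|\le e^{-\delta r}\quad\text{if }2j>k,\qquad |e_j|\ge e^{\delta r}\quad\text{if }2j<k .
\end{equation}
Indeed, $r^{-1}\log|e_j|$ depends only on $u$ and $\eta$. It is zero on the band, negative on the real axis to its right, and positive just to its left. On the real axis its derivative with respect to $\im u$ is $2(g(\theta)-j\pi)$, where $\theta=0$ to the right of the band and $\theta=\pi$ to the left. So in a thin strip above the axis, and outside a fixed neighborhood of $u_j$, it is negative to the right of $u_j$ and positive to the left. Inside that neighborhood $|e_j|$ equals $|\exp(-\frac43\xi_0^{3/2})|$, $|\exp(i\xi_j^2/2)|$ or $|\exp(\frac43\xi_m^{3/2})|$, and the sign follows from the choice of the arcs. Compactness and the convergence of $\eta$ give a uniform $\delta$.

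\medskip\noindent\emph{Step 2: removing the poles.}
In $\Omega_k$ put
\[ S=K^{-\sigma_3}Yw^{\sigma_3/2}C_ke^{\varphi\sigma_3}, \]
and define $S$ in the lower half of $Q$ by $S^*=S$. The residue of $wf$ at $x\in\LL\cap Q$ is $-\mu_x/(2\pi i)$, so $Yw^{\sigma_3/2}C_0$ is analytic in $Q$. Since $C_0^{-1}C_k$ is entire in $z$, the matrix $S$ is bounded in $Q$.

Outside $Q$ consider $X=K^{-\sigma_3}Y(\Pi e^h/K)^{-\sigma_3}$. At a node $x$ to the right of $Q$, only the second column has a pole, and its residue is $\tau_x$ times the first column. At a node to the left, the same holds with the columns interchanged. Let
\[ f_\pm(z)=\sum_{x\in\LL\setminus Q,\ \pm(x-c)>0}\frac{\tau_x}{z-x}\Bigl(\frac{x-c}{z-c}\Bigr)^3 . \]
Outside $Q$ put $S=XU(-f_+)$ for $\re u>0$, and $S=XL(-f_-)$ for $\re u<0$. Then $S$ has no poles. Moreover $S=I+\OO(1/z)$ at infinity, where near the nodes we use the maximum principle. By Lemma \ref{stirling}, $f_\pm=\OO(e^{-\delta r}|u|^{-4})$ on $\partial Q$ and on the two half-lines $\re u=0$ outside $Q$.

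The jump of $S$ on $\partial Q$ is $I+\OO(1/r)$. To see this, write the inner boundary value as
\[ X\,\bigl(K^{-1}w^{1/2}\Pi e^{h+\varphi}\bigr)^{\sigma_3}\,e^{-\varphi\sigma_3}C_ke^{\varphi\sigma_3} \]
and use \eqref{match}. On the top side $q$ is exponentially small, and $e^{-\varphi\sigma_3}C_ke^{\varphi\sigma_3}=I+\OO(e^{-\delta r})$ by \eqref{orders} and \eqref{signs}. On the right side the same holds because $f=\OO(q)$. On the left side $\Delta^{\sigma_3}$ cancels the diagonal of $C_{2m}$, and the remaining entry is $\OO(1/e_{m-1})$ because $1/\Delta$ is bounded. The lower half follows by symmetry.

The jumps inside $Q$ come from Lemma \ref{schur}, which also gives $-\alpha_mq^m=e^{2\pi im(z-x_*)}$. With the arcs oriented upwards, they are
\[ \begin{array}{ll@{\qquad}ll}
\Sigma_1:&L(-e^{2\varphi}), & x>x_0:&U(e^{-2\varphi}),\\[2pt]
\Sigma_{2j}:&U(\rho_{j-1}\alpha_je_j), & (x_j,x_{j-1}):&J_{2j-1},\\[2pt]
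\Sigma_{2j+1}:&L(\bar\alpha_j/(\rho_je_j)), & x<x_m:&L(-e^{-2\tilde\varphi}/\rho_{m-1}).
\end{array} \]
On $\Sigma_{2m}$ this is $U(-\rho_{m-1}e^{2\tilde\varphi})$. By \eqref{signs}, all these jumps are $I+\OO(e^{-\delta r})$ outside the band and the disks.

\medskip\noindent\emph{Step 3: the parametrices.}
The matrix
\[ N_0=(1-\zeta^{-2})^{-1/2}\mat1{i/\zeta}{-i/\zeta}1 \]
has jump $J$ on the band, and at $u=2\cos\theta$
\begin{equation}\label{N0}
N_{0,+}=\frac1{\sqrt{2\sin\theta}}\mat y{\bar y}{-\bar y}y,\qquad y=e^{i(\theta/2-\pi/4)} .
\end{equation}
Let $\DD=\prod_{k=1}^{m-1}\DD_k$, where, with the principal branch,
\[ \DD_k=e^{-\nu_k(\pi-\theta_k)}\Bigl(\frac{1-e^{i\theta_k}/\zeta}{1-e^{-i\theta_k}/\zeta}\Bigr)^{i\nu_k}. \]
On the band $\DD_{k,-}=\overline{\DD_{k,+}}$ and
\begin{equation}\label{Dplus}
\DD_{k,+}=\left|\frac{\sin\frac12(\theta_k-\theta)}{\sin\frac12(\theta_k+\theta)}\right|^{i\nu_k}\times\begin{cases}1,&\theta<\theta_k,\\ e^{-\pi\nu_k},&\theta>\theta_k.\end{cases}
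\end{equation}
Thus $\DD_+\DD_-=\rho_{j-1}$ on $(x_j,x_{j-1})$, and $N=N_0\DD^{-\sigma_3}$ has the same jump as $S$ on the band.

Put $B_0=I$ and $B_m=\rho_{m-1}^{\sigma_3/2}\sigma_1$. For $1\le j<m$ put $B_j=\rho_{j-1}^{\sigma_3/2}$ in the upper half-plane and $B_j=\rho_{j-1}^{\sigma_3/2}J$ in the lower half-plane. By the list of jumps, in the $j$th disk $SB_j$ has exactly the jumps of $M_j(\xi_j)$. Here $M_0$ and $M_m$ are the Airy model, and the other $M_j$ are the parabolic cylinder model with $\alpha=\alpha_je^{i\Phi_j}$. In this disk define
\[ E_j=NB_jM_j^\infty(\xi_j)^{-1},\qquad T_j=E_jM_j(\xi_j)B_j^{-1}. \]
The matrix $E_j$ has no jump and is $\OO(|u-u_j|^{-1/2})$, so it is analytic. Hence $T_j$ has the jumps of $S$.

On the circles around $u_0$ and $u_m$, \eqref{airy} gives $T_jN^{-1}=I+\OO(1/r)$. For $1\le j<m$ the matrices $E_j^{\pm1}$ are bounded uniformly in $n$, because $\nu_j$ is real. So \eqref{pc} gives, on the $j$th circle,
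\begin{equation}\label{circle}
T_jN^{-1}=I+\frac1{\xi_j}E_j\mat0{A_j}{\bar A_j}0E_j^{-1}+\OO(1/r),
\end{equation}
where $A_j$ is the constant $A$ of $M_j$. Let $u$ decrease to $u_j$ in \eqref{Dplus}, so that $u-u_j\sim2(\theta_j-\theta)\sin\theta_j$. We find $E_j(u_j)=N_{0,+}(u_j)e^{i\psi_j\sigma_3}$ with
\[ \psi_j=\nu_j\log\bigl(4\sqrt{r\Lambda_j}\sin^2\theta_j\bigr)+\sum_{k\ne j}\nu_k\log\left|\frac{\sin\frac12(\theta_j+\theta_k)}{\sin\frac12(\theta_j-\theta_k)}\right| . \]
By \eqref{Phi} we have $A_je^{2i\psi_j}=\sqrt{\nu_j}\,e^{i\omega_j}$. The middle term of \eqref{circle} is meromorphic in the disk, with a simple pole at $u_j$ only. By \eqref{N0} its residue in the variable $u$ is
\begin{equation}\label{W}
W_j=\frac1{\sin\theta_j}\sqrt{\frac{\nu_j}{r\Lambda_j}}\mat{\cos\omega_j}{-i\cos(\omega_j+\theta_j)}{-i\cos(\omega_j-\theta_j)}{-\cos\omega_j}.
\end{equation}

\medskip\noindent\emph{Step 4: the error.}
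Let $R=\DD(\infty)^{-\sigma_3}SN^{-1}$ outside the disks, and $R=\DD(\infty)^{-\sigma_3}ST_j^{-1}$ in the $j$th disk. Then $R$ is bounded, is analytic in the disks and across the band, and tends to $I$ at infinity. On the circles, oriented clockwise, its jump $V$ is $T_jN^{-1}$. On the rest of the contour $V=I+\OO(r^{-1}(1+|u|)^{-4})$.

In the $u$-plane the contour consists of a fixed number of segments, half-lines, circles and analytic arcs, which converge as $n\to\infty$. The Cauchy operators on it are therefore uniformly bounded in $L^2$. Since $V-I=\OO(r^{-1/2})$ in $L^2\cap L^\infty$, the usual Neumann series \cite{Deift,DKMVZ} gives
\[ R(u)=I+\frac1{2\pi i}\int\frac{R_-(v)(V(v)-I)}{v-u}\,dv,\qquad\|R_--I\|_2=\OO(r^{-1/2}). \]
Along the ray $\arg u=\pi/4$ it follows that $R=I+R^{(1)}/u+R^{(2)}/u^2+\OO(u^{-3})$. The Cauchy--Schwarz inequality and the residue theorem give
\begin{equation}\label{Rl}
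R^{(l)}=-\frac1{2\pi i}\int(V-I)v^{l-1}dv+\OO(1/r)=\sum_{j=1}^{m-1}u_j^{l-1}W_j+\OO(1/r)
\end{equation}
for $l=1,2$. On this ray, $Y$ equals $RN_0(I+\OO(u^{-4}))$ multiplied by a constant diagonal matrix on the left and a diagonal matrix on the right. So \eqref{ratios} yields
\[ \frac{a_n^2}{r^2}=\bigl(i+R^{(1)}_{12}\bigr)\bigl(-i+R^{(1)}_{21}\bigr),\qquad
\frac{b_n-c}r=\frac{iR^{(1)}_{11}+R^{(2)}_{12}}{i+R^{(1)}_{12}}-R^{(1)}_{22}. \]
Insert \eqref{W} and \eqref{Rl}. The identities
\begin{align*}
\cos(\omega-\theta)-\cos(\omega+\theta)&=2\sin\theta\sin\omega,\\
\cos\omega-\cos\theta\cos(\omega+\theta)&=\sin\theta\sin(\omega+\theta)
\end{align*}
then give \eqref{an} and \eqref{bn}.
\end{proof}

All the $\nu_j$ vanish precisely when $f=\alpha_mq^m/(1-\alpha_mq^m)$, that is, when the $s_j$ are equally spaced modulo $1$ and the $t_j$ are equal.

\section{A generalized Charlier weight}
\subsection{The positive solutions}
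Starting from $a_0^2=0$, the system \eqref{dP} produces $a_n^2$ and $b_n$ as rational functions of $(a,\beta,b_0)$. By the solution with initial value $b_0$ we mean the values of these functions, written in lowest terms. We call it \emph{positive} if $a_n^2$ is defined and positive for every $n\ge1$.

Any sequence that satisfies \eqref{dP} with $a_n^2\ne0,a$ for $n\ge1$ is a solution in this sense. If $a_n^2=a$, the second equation does not determine $a_{n+1}^2$, and our definition selects the value given by continuity. This is the usual convention of singularity confinement. It excludes spurious sequences such as $b_n=n$, $a_n^2=a$ $(n\ge1)$ for $\beta=1$.

We will pass from a positive solution to its moments, as Lasic Latimer \cite{Lat} and Van Assche \cite{VA} did for other equations. The following lemma covers both weights in \eqref{weights}. Let $a>0$, let $\beta,\gamma,b_0$ be real, and let $\ell(x)=a$ or $\ell(x)=a(x+\gamma)$. There is exactly one linear functional $\mathcal L$ on polynomials with
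\begin{equation}\label{functional}
\mathcal L[1]=1,\quad\mathcal L[x]=b_0,\quad\mathcal L[x(x+\beta-1)P(x-1)]=\mathcal L[\ell(x)P(x)]
\end{equation}
for all polynomials $P$. Its moments are polynomials in $a,\beta,\gamma,b_0$.

\begin{lemma}\label{pearson}
The functional $\mathcal L$ is positive definite if and only if $b_0$ is the mean of a probability measure $\mu$, with infinite support contained in $\N\cup(\N+1-\beta)$, whose masses satisfy
\begin{equation}\label{massrec}
x(x+\beta-1)\mu_x=\ell(x-1)\mu_{x-1},\qquad x\in\mathbb R .
\end{equation}
In that case $\mu$ is the only positive measure that represents $\mathcal L$.
\end{lemma}

\begin{proof}
Masses that satisfy \eqref{massrec} decay factorially, and summation gives \eqref{functional}. So such a measure represents $\mathcal L$, which is then positive definite.

Conversely, let $\mathcal L$ be positive definite. By Hamburger's theorem it has a representing measure $\mu$, with infinite support. By \eqref{functional} the formal series $G(y)=\sum_k\mathcal L[x^k]y^k/k!$ satisfies
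\[ G''+(\beta-1)G'=e^y\,\ell(d/dy)G . \]
This linear equation has no finite singular point, so $G$ is entire. Hence $\int\cosh(xy)\,d\mu<\infty$ for real $y$, and $G(y)=\int e^{xy}d\mu$ for all complex $y$. This determines $\mu$. For imaginary $y$, the differential equation and the uniqueness of Fourier transforms give the equality of finite signed measures
\begin{equation}\label{measeq}
x(x+\beta-1)\,d\mu(x)=\ell(x-1)\,d\mu(x-1).
\end{equation}
Choose a half-line $B=(-\infty,y_0]$ on which $x(x+\beta-1)\ge2a$ and $\ell(x)\le a$. Integration of \eqref{measeq} over $B$ gives $2a\mu(B)\le a\mu(B)$, so $\mu(B)=0$. If $\mu$ is carried by the bi-lattice on $(-\infty,y]$, then by \eqref{measeq} the same is true on $(-\infty,y+1]$, because the zeros $0$ and $1-\beta$ of the left factor belong to the bi-lattice. By induction $\mu$ is carried by the bi-lattice, and \eqref{measeq} becomes \eqref{massrec}.
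\end{proof}

\begin{theorem}\label{posC}
Let $a>0$ and $\beta\in\mathbb R$, and let $b_0(t)$ be given by \eqref{b0t}.
\begin{enumerate}
\item If $0<\beta<2$ and $\beta\ne1$, the solution of \eqref{dP} is positive if and only if $b_0=b_0(t)$ for some $t\in[0,\infty]$.
\item For every other $\beta$ there is exactly one positive solution. It has $b_0=b_0(0)$ if $\beta=1$ or $\beta\ge2$, and $b_0=b_0(\infty)$ if $\beta\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ell=a$, and let $H_n$ be the Hankel determinant of order $n$ of $\mathcal L$, so that $H_0=H_1=1$. The recurrence coefficients of $\mathcal L$ are rational functions of $(a,\beta,b_0)$: we have $a_n^2=H_{n+1}H_{n-1}/H_n^2$, and $b_n$ is a polynomial divided by $H_nH_{n+1}$. For $0<\beta<1$ the numbers $b_0(0)$ and $b_0(\infty)$ are different, by the uniqueness in Lemma \ref{pearson}. For $b_0$ between them, the coefficients satisfy \eqref{dP} by \cite[Theorem 2.3]{SVA}. This is an open set of parameters, so \eqref{dP} holds identically.

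For the measure on $\N$, Heine's formula writes $H_n$ as a sum over the $n$-point subsets of $\N$. As $a\to0$ the subset $\{0,\ldots,n-1\}$ dominates, which gives
\begin{equation}\label{smalla}
a_n^2\sim n^2\frac{\mu_n}{\mu_{n-1}}=\frac{n\,\ell(n-1)}{n+\beta-1}.
\end{equation}
So for $n\ge1$ the divisors $a_n^2$ and $a_n^2-a$ in \eqref{dP} do not vanish identically, and the iteration produces exactly the recurrence coefficients of $\mathcal L$. By induction from $H_{n+1}H_{n-1}=a_n^2H_n^2$, the solution is positive if and only if all $H_n>0$.

It remains to list the measures of Lemma \ref{pearson}. By \eqref{massrec} they are determined by $\mu_0$ and $\mu_{1-\beta}$. In the first case any nonnegative choice, not both zero, is allowed, and we obtain the normalized measures \eqref{mut}. If $\beta=1$ the two points coincide. If $\beta\le0$, the equation $\beta\mu_1=a\mu_0$ forces $\mu_0=0$. If $\beta\ge2$, the equation $(2-\beta)\mu_{2-\beta}=a\mu_{1-\beta}$ forces $\mu_{1-\beta}=0$. The one remaining measure has masses proportional to $a^k/(k!(\beta)_k)$ on $\N$, or to $a^k/(k!(2-\beta)_k)$ on $\N+1-\beta$. Their means are $b_0(0)$ and $b_0(\infty)$.
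\end{proof}

\subsection{Asymptotics on the bi-lattice}
For $0<\beta<2$, $\beta\ne1$ and $0<t<\infty$ we put
\begin{equation}\label{nuchi}
\nu=\frac1\pi\log\frac{1+t}{2\sqrt t\,|\sin\pi\beta|},\qquad
\chi=\frac\pi4+\arg(e^{-i\pi\beta}+te^{i\pi\beta})-\arg\Gamma(i\nu).
\end{equation}
Then $\nu>0$, except when $t=1$ and $\beta\in\{1/2,3/2\}$. In those two cases $\nu=0$, and the oscillating terms below are to be omitted.

\begin{theorem}\label{asC}
Let $a>0$, $0<\beta<2$, $\beta\ne1$ and $0<t<\infty$. Put
\[ r=a^{1/4}\sqrt{n/2},\qquad \Psi_n=8r+\nu\log(32r)+\chi . \]
The solution of \eqref{dP} with $b_0=b_0(t)$ satisfies
\begin{align*}
a_n^2&=\frac{n\sqrt a}2+(-1)^n\sqrt{2\nu}\,r^{3/2}\sin\Psi_n+\OO(n^{1/2}),\\
b_n&=\frac n2+(-1)^n\sqrt{2\nu}\,r^{1/2}\cos\Psi_n+\OO(1).
\end{align*}
\end{theorem}

\begin{proof}
We apply Theorem \ref{main} with $m=2$, $(s_1,s_2)=(0,1-\beta)$ and $(t_1,t_2)=(1,t)/(1+t)$. The first part of the computation is valid for any $0<\kappa<4$. We have $\alpha_1=(1+te^{2\pi i\beta})/(1+t)$, so $\nu_1=\nu$, and $\hat n-2d=n-\beta$. If $\theta_1=\pi/2+\vartheta$, then \eqref{theta} reads
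\begin{equation}\label{vartheta}
2\vartheta=\lambda\arctan\frac{\eta\cos\vartheta}{1-\eta\sin\vartheta}.
\end{equation}
Hence $\vartheta=\lambda\eta/2+\OO(\eta^3)$, $\Lambda_1=2+\OO(\eta^2)$ and
\begin{equation}\label{omega1}
\omega_1=\pi n+2\hat n\vartheta+2\kappa r\cos\vartheta+\nu\log(32r)+\chi+\OO(\eta^2).
\end{equation}

The generalized Charlier weight satisfies \eqref{hyp} with $\kappa=2$ and $p=-\beta$. Thus $\lambda=2$, $d=\beta/2$ and $\hat n=n$. From \eqref{param} we get $r\eta=\sqrt a$ and $2r/\eta=n$, so that $r^2=n\sqrt a/2$ and $c=(n-\beta)/2+\sqrt a$. Finally $2n\vartheta+4r\cos\vartheta=8r+\OO(1/r)$, and therefore $\omega_1=\pi n+\Psi_n+\OO(1/r)$.
\end{proof}

The phases $\Psi_n$ tend to infinity with increments that tend to zero. Consequently
\begin{align*}
\limsup_{n\to\infty}n^{-3/4}\,|a_n^2-n\sqrt a/2|&=\sqrt{2\nu}\,(a/4)^{3/8},\\
\limsup_{n\to\infty}n^{-1/4}\,|b_n-n/2|&=\sqrt{2\nu}\,(a/4)^{1/8}.
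\end{align*}
Both parts of \eqref{conj} thus fail whenever $\nu>0$. When $\nu=0$, the duplication formula turns the measure into a rescaled Poisson distribution and \eqref{conj} holds, as was noticed in \cite{SVA} for $\beta=1/2$.

The uniqueness conjecture also follows. By Theorems \ref{posC} and \ref{asC}, a positive solution either belongs to a single lattice or has $b_n/n\to1/2$. On the lattice $\N$ one has $b_n-n\to0$ \cite{Dom}, and by translation $b_n-n\to1-\beta$ on $\N+1-\beta$. So the positive solutions with $b_n=n+\OO(1)$ are exactly those of the single lattices.

\section{A generalized Meixner weight}
\subsection{The positive solutions}
Write $a_n^2=na-U_n$ and $b_n=n+\gamma-\beta+a-V_n/a$. For the second weight in \eqref{weights}, Theorem 3.3 of \cite{SVA} states that $U_0=0$ and
\begin{equation}\label{dPM}
\begin{aligned}
(U_n+V_n)(U_{n+1}+V_n)&=a^{-2}V_n\bigl(V_n-a(\gamma-1)\bigr)\bigl(V_n-a(\gamma-\beta)\bigr),\\
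(U_n+V_n)(U_n+V_{n-1})&=\frac{U_n\bigl(U_n+a(\gamma-1)\bigr)\bigl(U_n+a(\gamma-\beta)\bigr)}{U_n-an},
\end{aligned}
\end{equation}
for $n\ge0$ and $n\ge1$ respectively. We have multiplied the variables of \cite{SVA} by $\gamma-1$, so that $\gamma=1$ is allowed. Positive solutions are defined as in Section 3.1, now with rational functions of $(a,\beta,\gamma,b_0)$.

\begin{theorem}\label{posM}
Let $a>0$ and $\beta,\gamma\in\mathbb R$. The positive solutions of \eqref{dPM} are exactly the recurrence coefficients of the positive measures with infinite support in $\N\cup(\N+1-\beta)$ that satisfy \eqref{massrec} with $\ell(x)=a(x+\gamma)$. If $0<\beta<2$ and $\gamma>\max(0,\beta-1)$, these are the multiples of the measures \eqref{mut}. In particular, for $\beta=1$ and $\gamma>0$ the positive solution is unique.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{posC}, the recurrence coefficients of $\mathcal L$ satisfy \eqref{dPM} on an open set of parameters, hence identically. We check that no divisor vanishes identically. For $U_0+V_0=V_0$ this is clear. For $n\ge1$, \eqref{smalla} shows that on the lattice $\N$
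\[ \lim_{a\to0}\frac{U_n}a=\frac{n(\beta-\gamma)}{n+\beta-1}. \]
For generic $\beta,\gamma$ this differs from $0$, $1-\gamma$, $\beta-\gamma$ and $n$. So the right side of the second equation is a well-defined nonzero rational function, and both factors on its left are nonzero. As before, the solution is positive if and only if $\mathcal L$ is positive definite, and Lemma \ref{pearson} applies.

In the stated range of $\beta$ and $\gamma$, both sums in \eqref{mut} have positive masses and satisfy \eqref{massrec}. They give all such measures, because $\mu_0$ and $\mu_{1-\beta}$ determine $\mu$.
\end{proof}

\subsection{Asymptotics on the bi-lattice}
\begin{theorem}\label{asM}
Let $a>0$, $0<\beta<2$, $\beta\ne1$, $\gamma>\max(0,\beta-1)$ and $0<t<\infty$. With $\nu$ and $\chi$ from \eqref{nuchi}, put
\[ r_n=a^{1/4}(n/2)^{3/4},\qquad \Psi_n=8r_n-2a^{3/4}(n/2)^{1/4}+\nu\log(32r_n)+\chi . \]
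The recurrence coefficients of the generalized Meixner measure \eqref{mut} satisfy
\begin{align*}
a_n^2&=\sqrt a\Bigl(\frac n2\Bigr)^{3/2}+(-1)^n\sqrt{2\nu}\,r_n^{3/2}\sin\Psi_n+\frac{3an}8+\OO(n^{7/8}),\\
b_n&=\frac n2+\frac32\sqrt{\frac{an}2}+(-1)^n\sqrt{2\nu}\,r_n^{1/2}\cos\Psi_n+\OO(n^{1/8}).
\end{align*}
\end{theorem}

\begin{proof}
Now \eqref{hyp} holds with $\kappa=1$ and $p=\gamma-\beta-1/2$, so $\lambda=3$ and $\hat n=n+\OO(1)$. The equations \eqref{param} become $r=a\eta^{-3}$ and $a(2\eta^{-4}-\eta^{-2})=\hat n$. Hence
\[ \eta^{-2}=\sqrt{\frac n{2a}}+\frac14+\OO(n^{-1/2}), \]
and it follows that
\[ r=r_n+\frac38a^{3/4}\Bigl(\frac n2\Bigr)^{1/4}+\OO(n^{-1/4}),\qquad c=\frac n2+\frac32\sqrt{\frac{an}2}+\OO(1). \]
In particular $r^2=r_n^2+3an/8+\OO(n^{1/2})$. Equation \eqref{vartheta} gives $\vartheta=3\eta/2+\eta^3/16+\OO(\eta^5)$. Since $\hat n=r(2/\eta-\eta)$, we obtain
\[ 2\hat n\vartheta+2r\cos\vartheta=8r-5r\eta^2+\OO(r\eta^4). \]
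Here $r\eta^2=a^{3/4}(n/2)^{1/4}+\OO(n^{-1/4})$ and $r\eta^4=\OO(n^{-1/4})$. So \eqref{omega1} gives $\omega_1=\pi n+\Psi_n+\OO(n^{-1/4})$, and the result follows from Theorem \ref{main}.
\end{proof}

In particular $a_n^2/n^{3/2}\to\sqrt{a/8}$ and $b_n/n\to1/2$. The bounds conjectured in \cite{SVA} therefore hold, but the oscillations of these two ratios die out. Summation gives
\[ \sum_{k=0}^{n-1}b_k=\frac{n^2}4+\sqrt{\frac a2}\,n^{3/2}+\OO(n^{11/8}), \]
which corrects the remainder $\OO(n)$ stated for this sum in \cite[\S3.3]{SVA}.

\section{Concluding remarks}
The constants $\nu$ and $\chi$ are the same for both weights. They depend only on the relative position $\beta$ of the two lattices and on their relative mass $t$. The parameter $\gamma$ does not appear in the terms of Theorem \ref{asM}.

Theorem \ref{main} does not use the Pearson equation. It applies to other quotients of gamma functions, and with $\kappa=0$ it covers the hypergeometric weights of \cite{FVA6} on a bi-lattice. There the oscillating terms have size $n^{3/2}$ in $a_n^2$ and $n^{1/2}$ in $b_n$. Logarithmic phases of a similar kind are known for continuous weights with a jump \cite{FMS}. In our setting the weight is analytic, and the jumps $\rho_{j-1}\to\rho_j$ are produced by the Schur algorithm. A different large $n$ limit for B\"acklund iterates of Painlev\'e III, with the independent variable of order $1/n$, is studied in \cite{BLMP}.

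Our estimates are for fixed parameters. Since $\nu\to\infty$ when $t\to0$, $t\to\infty$ or $\beta\to1$, they do not describe the transition to a single lattice. Nor do they cover initial values for which the solution is not positive.

\end{document}
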